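# On Kernel Lower Bounds for Odd Cycle Transversal in Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Odd Cycle Transversal problem (OCT) one has to delete at most $\ell$ vertices of a graph so that no odd cycle remains. The problem has a polynomial kernel, and on planar graphs many of its relatives have linear ones. We show that Planar OCT does not: unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, it has no kernel with $O(\ell^{4/3-\varepsilon})$ vertices for any $\varepsilon>0$. This holds for graphs of bounded degree, and even for randomized compression into an arbitrary language.

The proof stores plain data in the graph and lets a much smaller number of NP-hard gadgets determine which bit is read. The same method excludes kernels of size $O(k^{2-\varepsilon})$ for Steiner Tree, Edge Multiway Cut and Vertex Multiway Cut in planar graphs, where $k$ is the solution size.

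## 1 Introduction

An *odd cycle transversal* of a graph is a set of vertices whose removal leaves a bipartite graph. The search for small transversals has shaped parameterized complexity twice. Reed, Smith and Vetta [23] introduced iterative compression to show that it is fixed-parameter tractable in the solution size $\ell$. Kratsch and Wahlström [19] brought matroids into kernelization to obtain a randomized polynomial kernel, which Koana and Kumabe [18] recently derandomized.

A *kernel* is a polynomial-time algorithm that replaces an instance by an equivalent one whose size is bounded in terms of the parameter. Once a polynomial bound is known, the question becomes its degree. On general graphs, Dell and van Melkebeek [7] showed that OCT has no kernel of bitsize $O(\ell^{2-\varepsilon})$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Their bound also holds for Vertex Cover and Feedback Vertex Set, but these two problems have *linear* kernels on planar graphs. So do many others, by meta-kernelization [4] and bidimensionality [12].

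These theories do not cover OCT, because a large grid is already bipartite. Jansen and Kratsch [16], in their study of structural parameterizations of OCT, pointed to the planar case as a question left open by Bodlaender et al. [4]. Steiner Tree and Multiway Cut escape the theories for the same kind of reason. All three problems were later given polynomial kernels on planar graphs [17, 22], with very large exponents. To our knowledge, a linear kernel has not been ruled out for any of them.

**Our contribution.** We rule out linear kernels for all three. The main result concerns the following problem.

> **Planar Odd Cycle Transversal (Planar OCT)**
>
> **Input:** A planar graph $G$ and an integer $\ell$.
>
> **Parameter:** $k:=\ell$.
>
> **Question:** Does $G$ have an odd cycle transversal with at most $\ell$ vertices?

*Odd cycle transversals.* Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, Planar OCT cannot be compressed to $O(k^{4/3-\varepsilon})$ bits, even on graphs of maximum degree eight. There are two ingredients.

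The first is a planar network with $O(k)$ *switches*, which are edges of length zero or one. It stores $\Theta(k^{4/3})$ bits. Any one of them can be read by setting the switches and measuring a distance of $O(k)$.

The second is a general theorem that turns such a storage scheme into a kernel lower bound. Each switch is implemented by a gadget whose state is NP-hard to determine. A polynomial-time algorithm cannot tell which bit is being read, so it has to keep information about most of them.

*Steiner trees and multiway cuts.* For these problems a bit can be stored at a point where three branches of the solution meet. This yields the stronger exponent two.

**Related work.** Polynomial lower bounds are usually proved by encoding the OR of many hard instances [5, 7]. Fomin and Golovach [11] recently showed that $\mathrm{NP}\neq\mathrm{coNP}$ suffices to derive deterministic lower bounds from compositions. Our argument uses the classical non-uniform assumption.

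The route through the minimax theorem and statistical zero knowledge is due to Drucker [8]. We combine it with the standard information bound for the one-way Index problem (cf. [20]). Weighted grids with optional shortcuts go back to Gavoille et al. [14], and were developed in [1, 2]. Our network is a sequence of such grids separated by switches. Its dimensions are those of Elekes' extremal example for the Szemerédi–Trotter theorem [9]. The link between planar OCT and paths joining odd faces is well known [10].

**Organization.** Section 2 fixes notation, and Section 3 presents the network. Section 4 gives the general theorem and applies it to Planar OCT. Section 5 treats Steiner Tree and Multiway Cut, and Section 6 lists open problems. Full proofs are in the appendix.

## 2 Preliminaries

Graphs are finite and undirected. We write $[n]=\{1,\dots,n\}$ and $x_+=\max(x,0)$. The symmetric difference of sets is denoted by $\triangle$. Shannon entropy and mutual information, in bits, are denoted by $\mathrm H$ and $\mathrm I$.

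A *compression* of size $f(k)$ for a parameterized problem $Q$ consists of a language $L$ and a randomized polynomial-time algorithm. On input $(y,k)$ the algorithm outputs a string $Z$ of at most $f(k)$ bits. With probability at least $2/3$ we require that $Z\in L$ if and only if $(y,k)\in Q$. There is no restriction on $L$.

A planar instance with $N$ vertices can be written with $O(N\log N)$ bits. Our lower bounds on compression therefore also apply to the number of vertices in a kernel.

## 3 Combinatorial properties of shortest paths in switch networks

We first ask how much information one distance in a planar graph can reveal, if the lengths of a few edges may be changed.

**Definition 1.** A *switch network* is a connected simple plane graph $P$ with distinct vertices $\sigma,\tau$ and distinct edges $e_1,\dots,e_t$, called *switches*. For $J\subseteq[t]$, let $\operatorname{dist}(P,J)$ be the distance from $\sigma$ to $\tau$ when the edges $e_j$ with $j\in J$ have length zero and all other edges have length one. The switches in $J$ are *on*, and the others are *off*.

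Our network consists of about $n$ strips of height $\Theta(n^2)$. A path may cross a strip with any of about $n$ slopes, at a cost that is convex in the slope. We store one bit for each strip, height and even slope. Switches are needed only for each strip and height, since convexity keeps the different slopes apart. This saves a factor of $n$.

**Theorem 1.** *For every $n\ge3$ there are integers $m=\Theta(n^4)$ and $t,K=O(n^3)$, with $m\geq n$, and sets $J_1,\dots,J_m\subseteq[t]$ with the following property. Given $a\in\{0,1\}^m$, one can construct in polynomial time a switch network $P_a$ with $t$ switches such that, for all $i\in[m]$,*
$$\operatorname{dist}(P_a,J_i)\le K\iff a_i=1 .$$

## 4 A superlinear lower bound for Planar OCT

To use Theorem 1 we must hide the set $J_i$ from the compression algorithm. This is the purpose of the next definition.

**Definition 2.** A *switch problem* $\Pi$ is a set of binary strings, called *gadgets*, each of which is either *on* or *off*. It is *hard* if some NP-hard problem can be solved in deterministic polynomial time with an oracle for the state of a gadget, where the oracle is queried only on gadgets.

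A gadget may carry a promise that is hard to check, such as the optimum value of an instance. This will let us compute the budget of a composed instance.

**Definition 3.** A switch problem $\Pi$ *index-composes with degree $d$* into a parameterized problem $Q$ if the following holds. For each $n\ge3$ there are integers $m\ge n$ and $t$, both polynomially bounded in $n$, and sets $J_1,\dots,J_m\subseteq[t]$. Given $n$, a string $a\in\{0,1\}^m$ and gadgets $g_1,\dots,g_t$ of length at most $s$, a polynomial-time algorithm constructs an instance $(y,k)$ such that:

1. $k\le c\,m^{1/d}s^c$ for a constant $c$;
2. if $\{j: g_j\text{ is on}\}=J_i$, then $(y,k)\in Q$ if and only if $a_i=1$.

Nothing is required of the answer for other patterns of states. Unlike in a cross-composition, the number $t$ of hard objects may be far smaller than the lower bound we are aiming for.

**Theorem 2.** *Suppose a hard switch problem index-composes with degree $d$ into $Q$. If $Q$ has a compression of size $O(k^{d-\varepsilon})$ for some $\varepsilon>0$, then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

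For the idea of the proof, take $a$ at random. When all gadgets are off, the compressed instance is too short to say much about a typical bit $a_i$. When the gadgets in $J_i$ are on, it must reveal $a_i$. The state of a gadget thus affects an entropy, and entropies can be compared by short proofs.

For OCT we obtain gadgets from Vertex Cover.

**Definition 4.** A *cover gadget* is a triple $(H,z,B)$, where $H$ is a planar graph of maximum degree at most three, $z\in V(H)$, and $B$ is the minimum size of a vertex cover of $H$. It is *on* if some minimum vertex cover contains $z$, and *off* otherwise.

**Lemma 1.** *Cover gadgets form a hard switch problem.*

Deleting $z$ costs nothing extra exactly when the gadget is on. It remains to turn the edges of a network into vertices that an odd cycle transversal may delete.

**Lemma 2.** *Let $P$ be a switch network with at least two edges and with $t$ switches. Let $(H_j,z_j,B_j)_{j\in[t]}$ be cover gadgets, and let $K\ge0$ be given in unary. In polynomial time one can construct a planar graph $G$ of maximum degree at most eight with the following property. If $J$ is the set of indices of gadgets that are on, then $G$ has an odd cycle transversal of size at most $K+\sum_jB_j$ if and only if $\operatorname{dist}(P,J)\le K$.*

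Combining these statements gives the main result.

**Theorem 3.** *Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, Planar OCT has no compression of size $O(k^{4/3-\varepsilon})$, and no kernel with $O(k^{4/3-\varepsilon})$ vertices, for any $\varepsilon>0$. This holds even for graphs of maximum degree eight.*

## 5 Lower bounds for Steiner Tree and Multiway Cut

In the following problems the input is a graph, a set of terminals and the parameter $k$. Steiner Tree asks for a tree with at most $k$ edges that contains all terminals. Edge Multiway Cut asks for at most $k$ edges whose removal separates the terminals pairwise. Vertex Multiway Cut asks for at most $k$ non-terminal vertices that do so.

**Theorem 4.** *Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, none of the following problems on unweighted planar graphs has a compression of size $O(k^{2-\varepsilon})$ for any $\varepsilon>0$:*

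- *Steiner Tree (Theorem 5 in the appendix),*
- *Edge Multiway Cut and Vertex Multiway Cut (Theorem 6 in the appendix).*

## 6 Conclusion

Under the usual assumption, the linear kernels that are common on planar graphs do not extend to OCT, Steiner Tree or Multiway Cut. Theorem 2 reduces such lower bounds to a combinatorial question: how many bits can an instance store, if they are read through $k$ switches by solutions of size $k$?

We do not prove matching upper bounds, so the optimal exponents remain open. In particular, can Planar OCT be compressed to $k^{4/3+o(1)}$ bits? The role of the Szemerédi–Trotter configuration suggests that this may be the right answer. On general graphs, it remains open whether the quadratic lower bound of [7] for OCT is tight.

## A On the number of bits stored in a switch network

This section proves Theorem 1. We allow ordinary edges to have positive integer lengths, and subdivide them into unit edges at the end.

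**Construction.** Let $h=n(n+2)$, $M=4n^2(n+2)$ and $K=M-1$. The bits of $a$ are indexed by the triples
$$(x,\beta,z)\quad\text{with } x\in[n],\quad \beta\in[n-1]\text{ even},\quad h<z\le2h .$$
Thus $m=nh\lfloor(n-1)/2\rfloor=\Theta(n^4)$.

Create a vertex $(x,l,z)$ for each *strip* $0\le x\le n+1$, *column* $0\le l\le n$ and *height* $0\le z\le3h$. Add the following connections wherever both ends exist.

| Type | From | To | Length |
|---|---|---|---|
| flat edge | $(x,l-1,z)$ | $(x,l,z)$ | $2n$ |
| rising edge | $(x,l-1,z)$ | $(x,l,z+1)$ | $2n+2l$ |
| shortcut, if $a_{(x,\beta,z)}=1$ | $(x,\beta-1,z)$ | $(x,\beta+1,z+1)$ | $4n+2\beta-1$ |
| connector | $(x,n,z)$ | $(x+1,0,z)$ | path of $2$ switches |
| left rung | $(0,0,z)$ | $(0,0,z+1)$ | path of $2n$ switches |
| right rung | $(n+1,n,z)$ | $(n+1,n,z+1)$ | path of $2n$ switches |

Join a new vertex $\sigma$ to $(0,0,0)$ by a *padding path* of $M$ switches, and let $\tau=(n+1,n,3h)$. In total there are $t=O(n^3)$ switches.

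To see that $P_a$ is planar, place $(x,l,z)$ at the point $(x(n+1)+l,\,z)$ and draw straight lines. Flat and rising edges form parallelograms, and each shortcut is a diagonal of its own parallelogram. A shortcut is one unit shorter than the rising edge and subsequent flat edge that it bypasses.

**The sets $J_i$.** Fix $i=(x^*,\alpha,z^*)$. Let $R$ be the left-to-right path through $(x^*,\alpha-1,z^*)$ defined as follows.

- In strip $x^*$ it takes $\alpha$ rising edges and then flat edges.
- In every other strip it takes $\alpha-1$ rising edges and then flat edges.

Its total rise is $(n+2)(\alpha-1)+1\le h$, so it stays within the available heights. Let $(0,0,b)$ and $(n+1,n,q)$ be its ends. Let $\theta$ be the total length of its flat and rising edges, and note that $\theta\le M$.

The set $J_i$ turns on the connectors of $R$, the left rungs below height $b$, the right rungs above height $q$, and $\theta$ switches of the padding path. It does not depend on $a$.

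Following the padding path, the left rungs, $R$ and the right rungs gives a $\sigma$–$\tau$ path of length $(M-\theta)+\theta=M$. If $a_i=1$, shortcut $i$ reduces this to $M-1=K$. Every $\sigma$–$\tau$ path contains the padding path, so the next claim completes the proof.

**Claim.** *If $a_i=0$, then the distance from $(0,0,0)$ to $\tau$ under $J_i$ is at least $\theta$.*

*Proof.* Regard each connector and rung as a single edge. We construct a function $\pi=\pi_0+\rho$ that changes along each edge by at most its length.

Put $c_l=2n-2(\alpha-l)_+$ and $C_l=c_1+\dots+c_l$, with $C_0=0$. Note that $c_l\ge4$. Let $\bar z=\min(\max(z,b),q)$, and define
$$\pi_0(x,l,z)=xC_n+C_l+2\alpha\bar z .$$
For an edge inside a strip, let $\Delta$ denote the change of a function from left to right. The *slack* of the edge is its length minus $\Delta\pi_0$. Direct substitution gives:

- a flat edge into column $l$ has slack $2(\alpha-l)_+$;
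- a rising edge into column $l$ has slack at least $2(l-\alpha)_+$, with equality on $R$;
- a shortcut across column $\beta$ has slack at least $2(\beta-\alpha)_++2(\alpha-\beta-1)_+-1$.

The last bound is $-1$ if $\beta=\alpha$. Otherwise it is at least $1$, because $\alpha$ and $\beta$ are both even. All flat and rising edges of $R$ have slack zero.

Let $\rho=0$ on $R$, in column $\alpha$ of every strip, and throughout strips $0$ and $n+1$. At every other vertex let $\rho=1$ if $l<\alpha$, and $\rho=-1$ if $l>\alpha$.

We check that $\Delta\rho$ is at most the slack. This is clear in strips $0$ and $n+1$, which have no shortcuts. In the other strips there are five cases.

1. *Flat or rising edges into a column $l<\alpha$.* Here $\Delta\rho\le1$, with equality only if the edge leaves $R$. Since $R$ rises here, such an edge is flat and has slack at least $2$.
2. *Flat or rising edges into column $\alpha$ or $\alpha+1$.* Here $\Delta\rho\le0$.
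3. *Flat or rising edges into a column $l>\alpha+1$.* Here $\Delta\rho\le1$, with equality only if the edge enters $R$. Since $R$ is flat here, such an edge is rising and has slack at least $2$.
4. *Shortcuts with $\beta\ne\alpha$.* Both ends lie on the same side of column $\alpha$, so $\Delta\rho\le1$.
5. *Shortcuts with $\beta=\alpha$.* The only such shortcut with both ends on $R$ would be shortcut $i$, which is absent. Hence $\Delta\rho\le-1$.

So on each edge inside a strip, $\Delta\pi$ is at most the length. It is also nonnegative, as $\Delta\pi_0\ge4$ and $\Delta\rho\ge-2$.

Along a connector $\pi_0$ is constant. The function $\rho$ changes by at most $2$, and not at all if the connector is on. Along a rung $\rho$ is zero. The function $\pi_0$ changes by at most $2\alpha\le2n$, and not at all if the rung is on.

The distance is therefore at least $\pi(\tau)-\pi(0,0,0)$. Summing along the left rungs, $R$ and the right rungs shows that this difference equals $\theta$. ∎

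## B Omitted proofs of Section 4

### B.1 Proof of Theorem 2

For a circuit $C$, write $\mathrm H(C)$ for the entropy of its output on a uniformly random input. In the promise problem Entropy Difference, one is given circuits $C,C'$ with $|\mathrm H(C)-\mathrm H(C')|\ge1$ and must decide whether $\mathrm H(C)>\mathrm H(C')$.

**Proposition 1 ([3, 15]).** *Entropy Difference is in AM. Consequently it is decided, on inputs satisfying the promise, by nondeterministic circuits of polynomial size.*

Swapping $C$ and $C'$ gives the same conclusion for the complementary problem. We will reduce $\Pi$ to Entropy Difference using polynomial advice.

Assume $0<\varepsilon<d$, and fix $s\ge2$. Let $Y$ and $N$ be the sets of gadgets of length at most $s$ that are on and off, respectively. If one of them is empty, the state of a gadget can be given as advice, so assume that neither is.

Composing and then compressing produces $O(m^{1-\varepsilon/d}s^{cd})$ bits. Since $m\ge n$, we can fix $n=s^{O(1)}$ so that the output always has at most $m/100-1$ bits. Its entropy is then at most $m/100$.

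Let $A$ be uniform in $\{0,1\}^m$. For a tuple $\mathbf g\in(Y\cup N)^t$, let $Z_{\mathbf g}$ be the result of composing $A$ with $\mathbf g$ and compressing. Define
$$\gamma_i(\mathbf g)=\mathrm I(A_i;Z_{\mathbf g})\in[0,1].$$
The bits of $A$ are independent, so for every $\mathbf g$,
$$\sum_{i=1}^m\gamma_i(\mathbf g)\le \mathrm I(A;Z_{\mathbf g})\le m/100. \tag{1}$$
If the gadgets that are on occupy exactly the positions $J_i$, then membership of $Z_{\mathbf g}$ in the target language predicts $A_i$ with error at most $1/3$. The binary entropy of $1/3$ is below $0.92$, so in this case Fano's inequality gives
$$\gamma_i(\mathbf g)\ge0.08. \tag{2}$$

A *test* is a function $f:Y\cup N\to[0,1]$ obtained from some $\gamma_i$ by fixing all but one of its $t$ arguments. Let $\delta=0.07/t$.

**Claim.** *For all distributions $\mu$ on $Y$ and $\nu$ on $N$, some test $f$ satisfies $\mathbb E_\mu f-\mathbb E_\nu f\ge\delta$.*

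*Proof.* Draw all $t$ gadgets independently from $\nu$. By (1), some $\gamma_i$ has expectation at most $0.01$. Now change the distribution at the positions in $J_i$ to $\mu$, one position at a time. By (2), the expectation ends at $0.08$ or more, so some step increases it by at least $\delta$. By averaging, the other positions in that step can be fixed without losing this increase. ∎

Consider the finite zero-sum game in which one player picks a test $f$ and the other picks $(g,g')\in Y\times N$. The first player receives $f(g)-f(g')$. The expected payoff depends only on the marginals of the second player's strategy. By the claim and the minimax theorem, some distribution on tests therefore earns at least $\delta$ against every pair.

As in [21], sample $r=\lceil8(2s+2)/\delta^2\rceil$ tests from this distribution. By Hoeffding's inequality, their average payoff against a fixed pair is below $\delta/2$ with probability at most $e^{-r\delta^2/8}$. There are fewer than $2^{2s+2}$ pairs. Hence we can fix tests $f_1,\dots,f_r$ whose sum $F$ satisfies
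$$F(g)-F(g')\ge r\delta/2\ge4\qquad\text{for all } g\in Y,\ g'\in N .$$
With $\eta=\lceil\max_NF\rceil+1$ we have $F\ge\eta+1$ on $Y$ and $F\le\eta-1$ on $N$.

The advice consists of $\eta$ and the $r$ tests. Each test is specified by an index, a position and $t-1$ gadgets, so the advice has size $s^{O(1)}$.

Given a gadget $g$, the $p$-th test determines an efficiently samplable pair $(X_p,Z_p)$: the relevant bit of $A$ and the compressed instance. By definition,
$$f_p(g)=1+\mathrm H(Z_p)-\mathrm H(X_p,Z_p).$$
Sample these pairs independently for $p\in[r]$, using a fixed-length injective encoding of the strings $Z_p$. Let the circuit $C$ output all $Z_p$ and $r$ fresh random bits. Let $C'$ output all $(X_p,Z_p)$ and $\eta$ fresh random bits. Then
$$\mathrm H(C)-\mathrm H(C')=F(g)-\eta ,$$
which is at least $1$ if $g$ is on, and at most $-1$ if $g$ is off.

By Proposition 1, either state of a gadget can thus be certified in nondeterministic polynomial time with polynomial advice. Now simulate the oracle algorithm of Definition 2, guessing and certifying each answer. By induction, every query is a gadget and every certified answer is correct. This places the complement of an NP-hard problem in NP/poly, so $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. ∎

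### B.2 Proof of Lemma 1

Vertex Cover is NP-hard on planar graphs of maximum degree three [13]. Start from the edgeless graph, whose optimum is zero, and insert the edges of the input one at a time. Inserting $uv$ leaves the optimum unchanged if some minimum cover of the current graph contains $u$ or $v$. Otherwise it raises the optimum by one. We always know the current optimum, so two queries on cover gadgets determine the next one. ∎

### B.3 Proof of Lemma 2

Let $\ell=K+\sum_jB_j$, and fix the edge set $W$ of some $\sigma$–$\tau$ path in $P$. View $P$ as drawn on the sphere. We construct $G$ as follows.

- Place a vertex $v_e$ in the middle of each edge $e$ of $P$. The vertices and edges of $P$ itself are not part of $G$.
- In each face, draw a cylindrical grid with $\ell+1$ concentric *rings* and one *spoke* for each edge occurrence on the boundary walk. Subdivide every grid edge once. The original grid vertices, called *crossings*, then lie in one color class of this bipartite graph.
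- Extend each spoke by an edge from its outermost crossing to the corresponding $v_e$. Exactly two spokes end at each $v_e$. If $e\in W$, subdivide one of the two edges at $v_e$.
- Obtain $\widehat H_j$ from $H_j$ by adding, for each edge, a new vertex adjacent to both of its ends. Identify $z_j$ with $v_{e_j}$.

The graph $G$ is planar and has maximum degree at most $2+6=8$.

We use a standard fact about plane graphs. An edge set has all degrees even if and only if it is the set of edges separating differently colored faces, for some assignment of two colors to the faces.

$(\Leftarrow)$ Let $W'$ be the edge set of a $\sigma$–$\tau$ path of length at most $K$. From each $H_j$ delete a minimum vertex cover, chosen to contain $z_j$ if $j\in J$. Also delete $v_e$ for all $e\in W'$. An edge of length zero needs no additional deletion, so at most $\ell$ vertices are deleted.

All degrees in $W\triangle W'$ are even. Color the faces accordingly, and give each crossing the color of its face. For $e\notin W'$, the two sides of $e$ differ in color exactly when $e\in W$. Hence the coloring extends properly to the subdividing vertices and the remaining vertices $v_e$. What is left of each $\widehat H_j$ is a forest sharing at most one vertex with the rest. So the remaining graph is bipartite.

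$(\Rightarrow)$ Let $S$ be an odd cycle transversal with $|S|\le\ell$, and fix a proper 2-coloring of $G-S$. Every face contains a ring disjoint from $S$. Give the face the color of the crossings on one such ring. Let $D$ be the set of edges of $P$ whose sides differ in color.

Let $E'$ be the set of edges $e$ for which $S$ contains $v_e$ or meets one of its two spokes. If $e\notin E'$, both spokes are intact and meet the chosen rings. Then $e\in D$ if and only if $e\in W$. Hence $W\triangle D\subseteq E'$. The vertices of odd degree in $W\triangle D$ are exactly $\sigma$ and $\tau$, so $E'$ contains a $\sigma$–$\tau$ path.

It remains to bound the length of $E'$. The set $S$ meets every triangle of $\widehat H_j$. Replacing each added vertex by one of its neighbors turns $S\cap V(\widehat H_j)$ into a vertex cover of $H_j$. So this set has at least $B_j$ vertices, and at least $B_j+1$ if $z_j\in S$ and $j\notin J$.

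Spokes of different edges are disjoint, and they meet the gadgets only in the vertices $z_j$. Each edge of length one in $E'$ therefore accounts for its own vertex of $S$ beyond the $\sum_jB_j$ required in the gadgets. Thus $E'$ has length at most $K$. ∎

### B.4 Proof of Theorem 3

Apply Lemma 2 to the network $P_a$ of Theorem 1 and to cover gadgets of length at most $s$. The parameter is
$$K+\sum_jB_j\le K+ts=O(n^3s)=O(m^{3/4}s).$$
If the gadgets that are on form the set $J_i$, the answer is yes exactly when $a_i=1$. This is an index composition of degree $4/3$, and the theorem follows from Lemma 1 and Theorem 2. ∎

## C Omitted proofs and definitions of Section 5

Both constructions use the same weighted grid. Its vertices are the integer points $(x,y)$ with $x,y\ge0$ and $x+y\le n$. Horizontally or vertically adjacent points are joined by edges of length $3$. Points with $x+y=n$ are called *diagonal*.

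The $m=\binom n2$ bits of $a$ are indexed by the points with $x,y\ge1$. If $a_{xy}=1$, put a vertex $w_{xy}$ in the square whose upper right corner is $(x,y)$. Join it to $(x-1,y)$ and $(x,y-1)$ by edges of length $2$, and to $(x,y)$ by an edge of length $1$. Call the resulting plane graph $\Gamma_a$.

**Lemma 3.** *Let $x',y'\in[n-1]$. Every connected subgraph of $\Gamma_a$ containing $(0,y')$, $(x',0)$ and a diagonal point has length at least $3n-1$. This bound is attained if and only if $w_{x'y'}$ exists.*

*Proof.* Define $\varphi=(\varphi_1,\varphi_2,\varphi_3)$ by
$$\varphi(x,y)=\bigl(3x,\,3y,\,3(n-x-y)\bigr),\qquad \varphi(w_{xy})=\varphi(x,y)+(-1,-1,1).$$
Each coordinate changes along an edge by at most its length.

The subgraph contains three edge-disjoint paths, possibly trivial, from some vertex $v$ to the three given points. Their lengths are at least $\varphi_1(v)$, $\varphi_2(v)$ and $\varphi_3(v)$. These values sum to $3n$ if $v$ is a grid point, and to $3n-1$ if $v=w_{xy}$.

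In case of equality, $v=w_{xy}$ and $\varphi_1$ changes by the full length along every edge of the first path. Such edges stay within one row, where $w_{xy}$ counts as part of row $y$. Hence $y=y'$, and symmetrically $x=x'$.

Conversely, if $w_{x'y'}$ exists, take the paths from it leftwards along row $y'$, downwards along column $x'$, and rightwards along row $y'$. Their total length is $3n-1$. ∎

Obtain $N_a$ from $\Gamma_a$ by adding three vertices in the outer face:

- $\sigma_1$, adjacent to $(0,y)$ for all $y\in[n-1]$;
- $\sigma_2$, adjacent to $(x,0)$ for all $x\in[n-1]$;
- $\sigma_3$, adjacent to all diagonal points.

The new edges are called *handles*. Each of the $t=2(n-1)$ handles at $\sigma_1$ and $\sigma_2$ receives a gadget. The set $J_{xy}$ consists of the handles at $(0,y)$ and $(x,0)$.

Gadget $j$ will specify a number $B_j\le s$. We give all handles length $\Lambda=\sum_jB_j+3n+2$. Both budgets below are less than $4\Lambda=O(m^{1/2}s)$, as required for degree two.

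**Theorem 5.** *Planar Steiner Tree has no compression of size $O(k^{2-\varepsilon})$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

*Proof.* A gadget is a tuple $(H,T,r,z,B)$. Here $H$ is a connected planar graph, $T\subseteq V(H)$, and $rz$ is an edge with $r\in T$ and $z\notin T$. The number $B$ is the minimum number of edges of a tree containing $T\cup\{z\}$. The optimum for $T$ alone is $B$ or $B-1$. The gadget is on if it is $B$.

*Hardness.* Connected Vertex Cover is NP-hard on planar graphs [13]. Given a connected planar graph $G$ with at least two edges, subdivide every edge once. A tree containing all subdividing vertices has as its other vertices a connected vertex cover of $G$, and every connected vertex cover arises in this way. So the Steiner optimum for the subdividing vertices determines the optimum of $G$.

To compute it, start with all vertices as terminals, where a spanning tree is optimal. Then remove the original vertices from the terminal set one at a time. Each step needs one query on a gadget.

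*Composition.* If handle $j$ starts at $\sigma_i$, identify $r_j$ with $\sigma_i$ and let the handle start at $z_j$ instead. Planarity is preserved because $r_jz_j$ is an edge. The terminals are $\sigma_1,\sigma_2,\sigma_3$ and the vertices of all sets $T_j$. Put
$$k=\sum_j(B_j-1)+2+3\Lambda+3n-1 .$$

Suppose the gadgets that are on form $J_{xy}$. A Steiner tree of length at most $k<4\Lambda$ uses exactly one handle from each of the three groups. Its part in $\Gamma_a$ connects the ends of these handles.

Its part in $H_j$ is connected and contains $T_j$, and it also contains $z_j$ if handle $j$ is used. This part costs at least $B_j$ if the gadget is on or its handle is used, and at least $B_j-1$ otherwise.

By Lemma 3, the budget can be met only if the two gadget handles used are those of $J_{xy}$ and $w_{xy}$ exists. Conversely, if $w_{xy}$ exists, all these bounds are attained simultaneously. So the answer is yes exactly when $a_{xy}=1$. Subdivide the weighted edges into unit edges and apply Theorem 2. ∎

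**Theorem 6.** *Planar Edge Multiway Cut and Planar Vertex Multiway Cut have no compression of size $O(k^{2-\varepsilon})$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

*Proof.* View an edge multiway cut as a labeling of the vertices by terminals, in which each terminal labels itself. An edge is cut if its ends have different labels.

A gadget is a tuple $(H,T,p,u,B)$. Here $H$ is a planar multigraph with terminal set $T$ and optimum $B$. The terminal $p$ has a single neighbor $u\notin T$, to which it is joined by at least two parallel edges. Let $H^-$ be $H$ with one of these edges removed. Its optimum is $B-1$ or $B$. The gadget is on if it is $B-1$.

*Hardness.* Edge Multiway Cut is NP-hard on unweighted planar graphs [6]. Take an instance $G$ with $N$ vertices, and replace each edge by $N+1$ parallel copies. Attach to every non-terminal $u$ a new terminal $p_u$ by $(N+1)|E(G)|+1$ parallel edges. In an optimal solution each $u$ now takes the label $p_u$, so the optimum is $(N+1)|E(G)|$.

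Remove the new edges one at a time until a single edge remains at each $p_u$. Each step needs one query on a gadget. The final optimum lies between $(N+1)\operatorname{opt}(G)$ and $(N+1)\operatorname{opt}(G)+N$, and so determines $\operatorname{opt}(G)$.

*Composition.* Add to $N_a$ a vertex $\infty$ adjacent to $\sigma_1,\sigma_2,\sigma_3$. Take the planar dual and delete the duals of the three new edges. Lengths become capacities, and the three faces at $\infty$ become the *main terminals*.

A set of dual edges separates the main terminals pairwise exactly when the corresponding edges of $N_a$ connect $\sigma_1,\sigma_2,\sigma_3$. Indeed, the two faces beside $\sigma_i\infty$ are separated exactly when that edge lies on a cycle formed by the chosen edges and the three new edges. This means that $\sigma_i$ is connected to another of the three vertices. Note also that the duals of the handles at each $\sigma_i$ form a path between two main terminals.

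Let $v_jv'_j$ be the dual of handle $j$, and draw $H_j$ beside it. Identify $p_j$ with $v_j$, and move the end of one $u_jp_j$ edge from $v_j$ to $v'_j$. The vertices of $T_j\setminus\{p_j\}$ remain terminals.

Suppose that $v_j$ and $v'_j$ carry main labels. Inside the gadget, replacing all labels foreign to it by the label of $v_j$ does not increase the cost. The only edge that can become cut is $u_jv'_j$, and in that case an edge $u_jv_j$ becomes uncut. Hence the least cost of the gadget is $B_j$ if $v_j$ and $v'_j$ have the same label, and $\operatorname{opt}(H_j^-)+1$ otherwise. The latter equals $B_j$ if the gadget is on, and $B_j+1$ if it is off.

Put $k=\sum_jB_j+3\Lambda+3n-1$, and suppose the gadgets that are on form $J_{xy}$. A labeling of cost at most $k<4\Lambda$ cuts exactly one edge on each of the three handle paths. All vertices on these paths therefore carry main labels, and the gadget costs above apply. The cut edges dual to $\Gamma_a$ must connect the ends of the three cut handles.

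By Lemma 3, the budget can be met only if the two gadget handles that are cut are those of $J_{xy}$ and $w_{xy}$ exists. Conversely, if $w_{xy}$ exists, the tree from Lemma 3 and its three handles split the dual into three parts, one for each main terminal. Extending this labeling optimally to the gadgets gives cost $k$.

Replace capacities by parallel edges, and subdivide all edges to obtain a simple graph. Theorem 2 now gives the bound for Edge Multiway Cut.

*The vertex version.* Given a planar instance of the edge version, subdivide each edge $e$ by a vertex $v_e$. Replace each original non-terminal by a cylindrical grid with $k+1$ rings and a separate spoke leading to each adjacent $v_e$.

An edge multiway cut gives a vertex multiway cut of the same size. Conversely, let $S$ be a vertex multiway cut with $|S|\le k$. Take the edges $e$ for which $S$ contains $v_e$ or meets a spoke leading to it. There are at most $k$ such edges. In each grid, an intact ring connects all intact spokes, so these edges form an edge multiway cut. The transformation preserves planarity and the parameter, so the lower bound carries over. ∎
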